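\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Fb}{\bar F}
\newcommand{\Gb}{\bar G}
\newcommand{\Ub}{\bar U}
\newcommand{\nin}{\noindent}

\begin{document}

\begin{center}
{\Large\bf Optimal limits on Auger-electron cascades\\[2mm] in diamond and amorphous carbon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\nin{\bf Abstract:}
We determine the largest mean number of secondary electrons that an Auger electron can release, the maximum being taken over all energy-loss functions. In the Fermi-gas model of Ziaja {\it et al.} the yield of an electron of energy $E$ lies between $3E/2E_F$ and $5E/2E_F$. Both constants are optimal, and the bounds extend to the full distribution of the yield. At $250$ eV they give $13.0$--$21.8$ electrons in diamond and $17.7$--$29.7$ in amorphous carbon. With the band gap of diamond and ionization by holes included, the upper limit is $22.7$. It is $26.3$ in models where every collision ionizes, provided that no loss is smaller than $10$ eV. We also prove that, without lattice losses, the yield saturates as a power of time, and we obtain the exponent and the amplitude. All results are analytical.

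\section{Introduction}

Imaging with X-ray free-electron lasers relies on recording a diffraction pattern before ionization has changed the sample \cite{neutze}. Much of this ionization is caused by secondary electrons, and attosecond pulses are now being considered as a way to outrun them \cite{lipp}. In carbon, almost every absorbed X-ray photon is followed by an Auger electron of about $250$ eV. Two properties of the resulting cascade matter for the damage: its size and its duration.

Ziaja, van der Spoel, Sz\"oke and Hajdu \cite{z01} simulated this cascade with two optical models of the energy loss, those of Ashley \cite{ashley} and of Tanuma, Powell and Penn (TPP-2) \cite{tpp}. They estimated an upper limit of $20$--$40$ secondary electrons, released within $100$ fs. The factor of two is the difference between the two models. Later simulations added the band structure \cite{z02}, ionization by holes and coupling to the lattice \cite{z05}, and other sets of cross sections \cite{medvedev}. A first-principles simulation of diamond \cite{nielsen} gives a pair creation energy of $12.87$ eV, close to the measured $12.82\pm0.13$ eV \cite{keister}. On the analytical side, van Roosbroeck \cite{roos} and Alig, Bloom and Struck \cite{alig} derived recursions for the yield under prescribed statistical laws of energy sharing.

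Each of these calculations holds for one chosen loss function. None gives a proven upper limit, since another choice might produce more electrons. Energy conservation does give one, but it allows $45$ pairs in diamond and sets no limit in a gapless solid. Here we maximize the yield over all loss functions and solve this problem exactly. To our knowledge this has not been done before. We then determine how the final yield is approached in time.

In section {\bf 2} we define the cascade and prove the limits on its yield and the laws of its saturation. In section {\bf 3} we evaluate the formulae for diamond and amorphous carbon and compare them with published values. Section {\bf 4} contains our conclusions.

\section{Secondary electron cascade in a solid}

We measure the energy of an electron from the bottom of the conduction band, and that of a hole from the top of the valence band. The gap is $\Delta$. The valence band has width $V$ and a normalized density of levels $g(d)$, $0\le d\le V$. A level at depth $d$ has binding energy $C=\Delta+d$. When $d$ is drawn from $g$, we write $F$ for the distribution function of $C$, $\Fb=1-F$, and $\mu$ for the mean of $C$. The largest binding energy is $B=\Delta+V$. For a free-electron band,
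\begin{equation}
g(d)=h\,(1-d/V)^{1/2},\qquad h=\frac{3}{2V},\qquad \mu=\Delta+\frac{2V}{5}.
\label{band}
\end{equation}
The Fermi gas of Ref.~\cite{z01} is the case $\Delta=0$, $V=E_F$, with energies counted from the Fermi level.

The primary electron has energy $E$, below the K edge. We denote by $N(t)$ the number of ionizations up to time $t$, by $N$ their final number, and by $\av{\cdot}$ the average over cascades. We put $\epsilon=1$ if holes can ionize and $\epsilon=0$ if they cannot, with $\epsilon=0$ whenever $\Delta=0$. ``Carriers'' are the particles that can ionize.

\subsection{Inelastic scattering}

In an inelastic collision a carrier of energy $y$ loses an energy $\om$, with
\begin{equation}
T\le\om\le y .
\label{range}
\end{equation}
The upper limit is the Pauli principle. The lower limit $T\in[0,B]$ is the edge of the loss spectrum, and $T=0$ means no restriction.

A {\it loss law} is any prescription that decides which carrier collides, when it does so, and with what $\om$. It may be random and may depend on the whole history of the cascade. We require only that finitely many collisions occur in a finite time. Between collisions a carrier may scatter elastically, emit phonons or leave the sample, but it may not gain energy. Every dielectric function used with the restriction (\ref{range}) defines a loss law.

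Given $\om$ and the history, the collision creates a hole of energy $d$ and an electron of energy $\om-\Delta-d$ with probability $p_\om({\rm d}d)$. The {\it emission rule} $p_\om$ is a measure on $[0,\om-\Delta]$ of total mass at most one. Two rules are of particular interest. They are modelled on the two limiting cases of Ref.~\cite{z02}.

\medskip
\nin{\bf Rule 1.} The level is drawn from $g$ independently of $\om$. A pair is created if $C\le\om$, and otherwise the energy $\om$ is lost. This is the rule of Ref.~\cite{z01}.

\medskip
\nin{\bf Rule 2.} Every loss $\om\ge\Delta$ creates a pair. The level is drawn from $g$ conditioned on $C\le\om$.

\medskip
\nin In both rules $p_\om=g$ for $\om\ge B$.

\subsection{Maximal ionization in an insulator}

Let $\Delta>0$. We define two functions by
\begin{align}
Q(\om)&=\int\big[1+U(\om-\Delta-d)+\epsilon\,U(d)\big]\,p_\om({\rm d}d),
\label{Q}\\
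U(y)&=\sup\Big\{\sum_iQ(\om_i):\ \om_i\ge T,\ \sum_i\om_i\le y\Big\},
\label{U}
\end{align}
where the supremum runs over finite lists, including the empty one. We have $Q=0$ below $\Delta$, and $Q(\om)$ involves $U$ only at energies up to $\om-\Delta$. Both functions are therefore determined in steps of length $\Delta$, and by induction $Q(\om)\le\om/\Delta$. The function $U$ is non-decreasing, and joining two lists shows that $U(a)+U(b)\le U(a+b)$. We write $\Ub=\int U(d)g(d)\,{\rm d}d$.

\medskip
\nin{\bf Theorem 1.} {\it Fix any emission rule.

(a) The supremum of $\av N$ over all loss laws is $U(E)$.

(b) Let $W_*=\inf_{\om\ge T}\om/Q(\om)$. Then $U(E)\le E/W_*$ for all $E$, and $E/U(E)\to W_*$ as $E\to\infty$. Thus $W_*$ is the optimal lower bound on the pair creation energy.

(c) If $p_\om=g$ for $\om\ge B$, then
\begin{equation}
W_*=\min(W_1,W_2),\qquad
W_1=\inf_{T\le\om<B}\frac{\om}{Q(\om)},\qquad
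W_2=\frac{\mu}{1+\epsilon\,\Ub},
\label{W}
\end{equation}
and $U(E)\ge(E-B)/W_2$.}

\medskip
\nin By part (c), the optimum over all loss functions at all energies is fixed by a calculation on the interval $[0,B]$.

\medskip
\nin{\it Proof.} (a) We use the standard verification argument of dynamic programming. Consider the number of ionizations so far plus $\sum_iU(y_i)$, summed over the carriers present. A collision with loss $\om$ changes this quantity on average by $U(y-\om)+Q(\om)-U(y)$. This is not positive, because $Q(\om)\le U(\om)$ and $U$ is superadditive. Other energy losses cannot increase the quantity either. The mean number of ionizations in the first $m$ collisions is therefore at most $U(E)$, and we let $m\to\infty$.

For the converse, suppose that at all energies up to $E-\Delta$ there are loss laws that come within $\eta$ of $U$. Since $U$ is monotone, countably many such laws suffice. Let the primary electron follow a list that comes within $\eta$ of the supremum (\ref{U}), omitting losses below $\Delta$. It creates at most $2E/\Delta$ carriers, each of energy at most $E-\Delta$, and we let them follow those laws. The mean yield is then at least $U(E)-\eta(1+2E/\Delta)$. Induction in steps of $\Delta$ completes the argument.

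(b) The inequality follows from (\ref{U}). The limit follows from $U(E)\ge\lfloor E/\om\rfloor Q(\om)$, which holds for every $\om\ge T$.

(c) Put $W=\min(W_1,W_2)$. We prove $Q(\om)\le\om/W$ by induction in steps of $\Delta$. For $T\le\om<B$ this holds by the definition of $W_1$. For $\om\ge B$ the induction hypothesis gives $U(y)\le y/W$ for $y\le\om-\Delta$, so
\[
Q(\om)\le1+\epsilon\,\Ub+\frac{\om-\mu}{W}=\frac{\mu}{W_2}+\frac{\om-\mu}{W}\le\frac{\om}{W}.
\]
Hence $W_*\ge W$.

The inequality $U(y)\ge(y-B)/W_2$ is trivial for $y<B$. For $y\ge B$ the same induction gives
\[
U(y)\ge Q(y)\ge\frac{\mu}{W_2}+\frac{y-\mu-B}{W_2}=\frac{y-B}{W_2}.
\]
By (b), $W_*\le W_2$. Finally, $W_*\le W_1$ by definition. \hfill$\square$

\medskip
Under rule 2 with $T\le\Delta$, losses just above $\Delta$ give $W_*=\Delta$. For this rule some information on small losses is therefore indispensable.

A sharp edge is not needed, however. Suppose, under rule 2, that carriers below an energy $T>\Delta$ do not ionize, while the others may lose any $\om\le y$. Let $s$ be the mean number of ionizations with $\om<T$ that leave the incident carrier at or above $T$. With $U$ calculated for the edge $T$,
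\begin{equation}
\av N\le U(E)+s .
\label{soft}
\end{equation}
Indeed, a pair created with $\om<T$ has $U=0$ for both members. The quantity used in the proof of (a) then changes by $1+U(y-\om)-U(y)\le1$. If $y-\om<T$ the change is not positive, because $U(y-\om)=0$ and $U(y)\ge Q(T)=1$.

\subsection{Distribution of the yield}

Under rule 1 we can identify the optimal cascade, and it maximizes every tail probability at once. In this subsection $\Delta\ge0$ and $T=0$.

Let $K(y)$ be the yield of the cascade in which each carrier loses all of its energy in its first collision. If $C_1,C_2,\dots$ are independent binding energies and $S_j=C_1+\dots+C_j$, then
\begin{equation}
K(y)=\sum_{j\ge1:\ S_j\le y}\big[1+\epsilon\,K_j(C_j-\Delta)\big],
\label{K}
\end{equation}
where the $K_j$ are independent copies of the process $K$. For $\epsilon=1$ the recursion terminates because $\Delta>0$. Each realization of $K$ is non-decreasing in $y$. For $\epsilon=0$, $K$ is an ordinary renewal process.

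\medskip
\nin{\bf Theorem 2.} {\it Under rule 1, the inequality
\begin{equation}
P(N\ge k)\le P(K(E)\ge k)
\label{dom}
\end{equation}
holds for all loss laws, all $E$ and all $k$ if and only if
\begin{equation}
\Fb(a+b)\le\Fb(a)\Fb(b)\qquad(a,b\ge0).
\label{nbu}
\end{equation}
In that case the largest mean yield is $U(E)=\av{K(E)}\le E/W_2$.}

\medskip
\nin The band (\ref{band}) satisfies (\ref{nbu}) for any gap, because $-\ln\Fb$ is convex and vanishes at zero. In reliability theory (\ref{nbu}) is called ``new better than used''. The case $\epsilon=0$ of the first step below is a classical property of such distributions \cite{mp}.

\medskip
\nin{\it Proof.} Assume (\ref{nbu}). We first show that $K(a+b)$ is stochastically larger than $K(a)+K'(b)$, where $K'$ is an independent copy.

The function $\Lambda=-\ln\Fb$ is superadditive. Put $\Lambda^{-1}(z)=\inf\{c:\Lambda(c)\ge z\}$. Construct $K$ up to the energy $a$, and let $\alpha$ be the distance from $a$ back to the last $S_j\le a$, with $S_0=0$. Take an independent exponential variable $\xi$ of unit mean, and set
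\[
C^*=\Lambda^{-1}\big(\Lambda(\alpha)+\xi\big),\qquad C'=\Lambda^{-1}(\xi).
\]
Then $C^*$ has the conditional law of the unfinished step of $K$, while $C'$ has the law $F$ and is independent of the past. Clearly $C^*\ge C'$. Also $\Lambda(\alpha+C')\ge\Lambda(\alpha)+\xi$, so $C^*-\alpha\le C'$.

Build $K'$ from the first step $C'$, using the same hole processes and the same later steps as for $K$. Measured from $a$, each remaining step of $K$ ends no later than the corresponding step of $K'$. It also contributes at least as much to (\ref{K}), since $C^*\ge C'$. Hence $K(a+b)-K(a)\ge K'(b)$.

Now take any loss law. Attach an independent copy $K(y_i)$ to each carrier. Let $Z$ be the probability, given the history, that the ionizations so far plus $\sum_iK(y_i)$ reach $k$. A collision replaces $K(y)$ by
\[
K(y-\om)+{\bf 1}_{\{C\le\om\}}\big[1+K(\om-C)+\epsilon\,K(C-\Delta)\big],
\]
with all copies independent. By (\ref{K}) the second term has the law of $K(\om)$, so the sum is stochastically smaller than $K(y)$. Other energy losses also reduce $Z$. Thus $\av Z$ cannot increase from its initial value $P(K(E)\ge k)$. Since $Z=1$ once $k$ ionizations have occurred, (\ref{dom}) follows.

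The mean $\av{K(y)}$ is superadditive, and $\av{K(y)}/y\to1/W_2$ by the renewal-reward theorem. Therefore $\av{K(E)}\le\av{K(mE)}/m\to E/W_2$.

Conversely, an electron of energy $a+b$ that loses first $a$ and then $b$ has $P(N\ge1)=1-\Fb(a)\Fb(b)$. Comparison with $P(K(a+b)\ge1)=F(a+b)$ gives (\ref{nbu}). \hfill$\square$

\medskip
In the Fermi gas there is an optimal lower limit as well. Let $H$ be the sum of the energies of the cascade electrons.

\medskip
\nin{\bf Theorem 3.} {\it Consider the band (\ref{band}) with $\Delta=0$, under rule 1. Suppose that energy is lost only in inelastic collisions and that $H\to0$. Then $N$ is stochastically larger than a Poisson variable of mean $hE$, and
\begin{equation}
\frac{3E}{2E_F}\le\av N\le\frac{5E}{2E_F}.
\label{fermi}
\end{equation}
The Poisson law is approached when the largest loss tends to zero. The mean of $K(E)$ is within one electron of the upper limit.}

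\medskip
\nin{\it Proof.} A collision with loss $\om$ creates on average $F(\om)$ electrons. It lowers $H$ by $\min(C,\om)$, whose mean is $A(\om)=\int_0^\om\Fb$. With $z=(1-\om/V)^{1/2}$ for $\om<V$, and $z=0$ otherwise,
\begin{equation}
\frac{A(\om)}{F(\om)}=\frac{2V}{5}\,\frac{1-z^5}{1-z^3}\in\Big[\frac{2V}{5},\frac{2V}{3}\Big].
\label{ratio}
\end{equation}
The same ratio governs optimal restarts of random algorithms \cite{luby}. Summing over collisions gives $\av N=\av{\sum F(\om_i)}$ and $E=\av{\sum A(\om_i)}$, which proves (\ref{fermi}).

Let $\Pi(y)$ be a Poisson variable of mean $hy$. It is the process (\ref{K}) for exponentially distributed binding energies. We have $\Fb(c)\le e^{-hc}$, so ${\bf 1}_{\{C\le\om\}}[1+\Pi(\om-C)]$ is stochastically larger than $\Pi(\om)$. Poisson variables add, so the probability that the ionizations so far plus $\Pi(H)$ reach $k$ cannot decrease on average in a collision. It starts at $P(\Pi(E)\ge k)$, and its mean tends to $P(N\ge k)$ as $H\to0$. This proves the stochastic bound.

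The ratio (\ref{ratio}) tends to $2V/3$ as $\om\to0$. For uniformly small losses we therefore have $\av N\to hE$, which together with the stochastic bound forces convergence to the Poisson law. Finally, Wald's identity gives $\mu\av{K(E)+1}>E$. \hfill$\square$

\medskip
The derivation of (\ref{fermi}) involves only the total energy $H$. It remains valid when the cascade electrons exchange energy with each other, so it does not need the independent-electron approximation.

\subsection{Time evolution}

Let $R(t)=\av{N-N(t)}$ be the mean number of ionizations still to come. In this subsection the carriers are independent and lose energy only in inelastic collisions.

We begin with the Fermi gas under rule 1. An electron of energy $y$ suffers losses $0<\om<y$ at the rate $k(y,\om)\,{\rm d}\om$. We assume that there are positive constants $\kappa,\beta,\sigma$ such that, for $0<y\le E$,
\begin{equation}
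\int_0^y|k(y,\om)-2\kappa\om|\,{\rm d}\om\le\beta y^3,\qquad
S(y)\equiv\int_0^y\om\,k(y,\om)\,{\rm d}\om\ge\sigma y^3 .
\label{fl}
\end{equation}
Near the Fermi level this is the Fermi-liquid form, with inverse lifetime $\kappa y^2$. Away from it, (\ref{fl}) only asks for a bounded collision rate and a stopping rate bounded away from zero. Power laws in time are known for such rates from the theory of hot electrons in metals \cite{tas,kabanov}. We need the amplitude for the present cascade and for an arbitrary loss function.

\medskip
\nin{\bf Theorem 4.} {\it Under the assumptions (\ref{fl}),
\begin{equation}
\lim_{t\to\infty}\sqrt{\kappa t}\;R(t)=\frac{3\sqrt\pi}{8}\,\frac{1+\av N}{E_F}.
\label{tail}
\end{equation}}

\nin{\it Proof.} Put $H_j(t)=\av{\sum_iy_i(t)^j}$, so that $H_0\le1+\av N$. By concavity, $F(\om)\le h\om$ and $A(\om)\ge c\,\om$ for $\om\le E$, where $c=A(E)/E\le1$. The first condition in (\ref{fl}) also gives $S(y)\le\sigma'y^3$ for some $\sigma'$.

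A collision lowers $\sum y_i$ on average by $A(\om)\ge c\,\om$. It changes $\sum y_i^2$ on average by at most
\[
-2y\om+\om^2+\om\,[\om-A(\om)]\le-c\,y\,\om .
\]
Hence $\dot H_1\le-c\sigma H_3$ and $\dot H_2\le-c\sigma H_4$. The Cauchy--Schwarz inequality gives $H_2^2\le H_0H_4$ and $H_1^2\le H_0H_2$. It follows that
\begin{equation}
H_2(t)\le\frac{1+\av N}{c\sigma t},\qquad H_1(t)\to0,\qquad
\int_t^\infty\! H_3\le\frac{H_1(t)}{c\sigma},\qquad
\int_t^\infty\! H_4\le\frac{H_2(t)}{c\sigma}.
\label{mom}
\end{equation}

Now $R(t)$ is the mean sum of $F(\om)$ over all collisions after $t$, and $H_1(t)$ is the mean sum of $A(\om)$ over the same collisions. We have $F(\om)-hA(\om)=O(\om^2)$ and $\int\om^2k\,{\rm d}\om\le\sigma'y^4$. By (\ref{mom}),
\begin{equation}
R(t)=hH_1(t)+O(1/t).
\label{RH}
\end{equation}

To find $H_1$ we introduce
\[
\phi(y,t)=\frac12\Big[y\,e^{-\kappa ty^2}+\int_0^ye^{-\kappa tw^2}{\rm d}w\Big]
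=\sum_{n\ge0}\frac{n+1}{2n+1}\,\frac{(-\kappa t)^n}{n!}\,y^{2n+1}.
\]
The operator $Lf(y)=\int_0^y2\kappa\om\,[f(y-\om)-f(y)]\,{\rm d}\om$ acts on powers as
\[
Ly^r=-\kappa\,\frac{r(r+3)}{(r+1)(r+2)}\,y^{r+2}.
\]
Comparing coefficients gives $\partial_t\phi=L\phi$. Moreover $\phi(y,0)=y$ and $0\le\phi\le\min(y,(\kappa t)^{-1/2})$, and $\sqrt{\kappa t}\,\phi\to\sqrt\pi/4$ for each $y>0$.

Fix $t$ and put $\Phi(t')=\av{\sum_i\phi(y_i(t'),t-t')}$, so that $\Phi(t)=H_1(t)$. Since $\partial_t\phi=L\phi$, only two effects change $\Phi$. One is the difference $k-2\kappa\om$. The other is the creation of electrons, at a rate of at most $hS(y)$. Therefore
\[
|\dot\Phi(t')|\le(\beta+h\sigma')\,
\Big\langle\sum_iy_i^3\,\min\big(y_i,[\kappa(t-t')]^{-1/2}\big)\Big\rangle .
\]
We integrate from a fixed time $t_0<t/2$ to $t$. We use the second entry of the minimum for $t'<t/2$ and the first for $t'>t/2$. By (\ref{mom}),
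\[
|H_1(t)-\Phi(t_0)|\le{\rm const}\cdot\big[t^{-1/2}H_1(t_0)+t^{-1}\big],
\]
with a constant independent of $t$ and $t_0$.

All $y_i(t_0)$ are positive with probability one. Dominated convergence then gives $\sqrt{\kappa t}\,\Phi(t_0)\to(\sqrt\pi/4)(1+\av{N(t_0)})$ as $t\to\infty$. Letting $t_0\to\infty$ afterwards, we obtain $\sqrt{\kappa t}\,H_1(t)\to(\sqrt\pi/4)(1+\av N)$. Together with (\ref{RH}) this is (\ref{tail}). \hfill$\square$

\medskip
A gap does not restore exponential saturation. Let $\Delta>0$, let every collision ionize, and let the energy be shared according to any law that depends only on the kind and energy of the incident carrier.

Carriers of kind $j$ (electrons or holes) collide at the rate $\nu_j(u)$, where $u$ is their energy above a threshold $y_0\ge\Delta$. We assume that $\nu_j=0$ for $u\le0$, that $\nu_j(u)\sim\gamma_ju^{a_j}$ as $u\downarrow0$ with $\gamma_j,a_j>0$, and that $\nu_j$ is bounded away from zero on $u\ge\eta$ for every $\eta>0$. Let $m_j(u)$ be the mean number of such carriers, scattered or newly created, that appear with excess energy in $(0,u]$. We assume $m_j(u)\sim\rho_ju$ with $\rho_j>0$.

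\medskip
\nin{\bf Theorem 5.} {\it Under these assumptions,
\begin{equation}
R(t)\sim\sum_j\rho_j\,\Gamma(1+1/a_j)\,(\gamma_jt)^{-1/a_j}\qquad(t\to\infty).
\label{tailgap}
\end{equation}
If some $a_j\ge1$, the time of the last ionization has infinite mean.}

\medskip
\nin The mechanism is the one found by Pomeau and by Swendsen for the late stage of random sequential adsorption \cite{rsa}.

\medskip
\nin{\it Proof.} Call a carrier marginal if $0<u<\Delta$. It ionizes exactly once, and all products of this collision lie below threshold. The other carriers above threshold have rates of at least some $\nu_0>0$, and a cascade has at most $E/\Delta$ collisions. Let $\tau$ be the time of the last collision of a non-marginal carrier. It is bounded by a sum of at most $E/\Delta$ exponential times with rates of at least $\nu_0$. Thus $P(\tau>\sqrt t)$ decays faster than any power of $t$.

Every marginal carrier appears between the times $0$ and $\tau$. With
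\[
I(t)=\sum_j\int_{0<u<\Delta}e^{-\nu_j(u)t}\,{\rm d}m_j(u)
\]
we therefore have
\[
I(t)\le R(t)\le I(t-\sqrt t)+(E/\Delta)\,P(\tau>\sqrt t).
\]
The range $u\ge\eta$ contributes to $I$ only an exponentially small term. For $u<\eta$ we bound $\nu_j$ above and below by nearly equal multiples of $\gamma_ju^{a_j}$, integrate by parts, and use $m_j\sim\rho_ju$. Letting $\eta\to0$ gives $I(t)\sim\sum_j\rho_j\int_0^\infty e^{-\gamma_jtu^{a_j}}{\rm d}u$, which is (\ref{tailgap}).

The probability of an ionization after $t$ is at least $R(t)\Delta/E$. This is not integrable in $t$ if some $a_j\ge1$. \hfill$\square$

\section{Numerical results}

We now evaluate the formulae for $E=250$ eV and the band (\ref{band}). No simulation is involved. Energies are in eV, and the limits, rounded outwards, are collected in Table \ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{llcc}
\hline
Solid & Model & Limits on $\av N$ & Ref.~\cite{z01}\\
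\hline
diamond & Fermi gas, rule 1 & $13.0$--$21.8$ & 18, 37\\
amorphous C & Fermi gas, rule 1 & $17.7$--$29.7$ & 23, 40\\
diamond & gap, rule 1 & $\le17.1$ & \\
diamond & gap, rule 1, holes & $\le22.7$ & \\
diamond & gap, rule 2, $T=10$ eV & $\le25$ & \\
diamond & gap, rule 2, $T=10$ eV, holes & $\le26.3$ & \\
\hline
\end{tabular}
\caption{Limits on the mean yield of a $250$ eV electron, valid for every loss law. The last column lists the simulated values for the TPP-2 model and Ashley's model, in that order.}
\label{tab}
\end{table}

\medskip
\nin{\bf Fermi gas.} We take $E_F=28.7$ for diamond and $E_F=21.1$ for amorphous carbon \cite{z01}. Equation (\ref{fermi}) gives the first two rows. The TPP-2 results of Ref.~\cite{z01} lie inside the allowed intervals. The results for Ashley's model lie outside, so no loss function obeying (\ref{range}) can reproduce them with that emission rule.

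Even a single cascade rarely reaches $37$ ionizations in diamond. Since $g(d)\le3\,(2V)^{-1}e^{-d/2V}$, Theorem 2 bounds $P(N\ge k)$ by $3^k$ times the probability that a Poisson variable of mean $E/2V$ reaches $k$. For $k=37$ this is less than $3\times10^{-4}$.

Ashley's cross section, as written in Ref.~\cite{z01}, permits losses of up to three quarters of the energy measured from the bottom of the band. A slow electron can then end below the Fermi level. If $\Omega$ is the total depth of these final states, (\ref{ratio}) gives $2E_F\av N/5\le E+\av\Omega$. Yields of $37$ and $40$ thus require at least about $175$ eV and $88$ eV per cascade, respectively, to be gained from transitions that the Pauli principle forbids.

The Quinn--Ferrell estimate of the lifetime \cite{qf} is $\kappa^{-1}=263\,r_s^{-5/2}$ eV$^2$\,fs. With $r_s=1.32$ and $1.54$ it gives $131$ and $89$ eV$^2$\,fs. At $100$ fs the leading term (\ref{tail}) for $R/(1+\av N)$ is then about $2.7\%$ in diamond and $3.0\%$ in amorphous carbon. It falls to $1\%$ only at about $0.7$ and $0.9$ ps.

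\medskip
\nin{\bf Diamond, rule 1.} We take $\Delta=5.46$ and $V=23$ \cite{z02}, so that $\mu=14.66$. Without hole ionization, Theorem 2 gives $\av N\le250/14.66<17.1$. The measured pair creation energy \cite{keister} corresponds to about $19.5$ pairs. No choice of loss function can bring this version of the model into agreement with that value.

With holes, (\ref{K}) gives
\[
U(y)=\int_0^{y-\Delta}\big[1+U(d)+U(y-\Delta-d)\big]\,g(d)\,{\rm d}d .
\]
Iterating this equation with $g\le h$ yields
\[
U(y)\le F(y)+\sum_{k\ge2}2^{k-1}h^k\,\frac{(y-k\Delta)_+^k}{k!}.
\]
We average over $g$ and put $b_k=1-k\Delta/V$. The first term equals $\frac32\int_0^{b_1}(1-u)^{1/2}(b_1-u)^{3/2}{\rm d}u$, in which we use $(1-u)^{1/2}\le1-u/2$. The result is
\[
\Ub\le\tfrac35b_1^{5/2}-\tfrac3{35}b_1^{7/2}+\tfrac{18}{35}b_2^{7/2}+\tfrac{12}{35}b_3^{9/2}+\tfrac{72}{385}b_4^{11/2}.
\]
The first four terms are $0.3047$, $-0.0332$, $0.0540$ and $0.0013$, and the last is below $10^{-7}$. Hence $\Ub<0.327$, the pair creation energy exceeds $11.0$ eV, and $\av N<22.7$.

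\medskip
\nin{\bf Diamond, rule 2.} We choose $T=10$. This is an assumption. It is motivated by the rates of Ref.~\cite{nielsen}, where phonon scattering dominates below about $10$ eV and the loss function peaks at $33.8$ eV. Smaller losses enter through (\ref{soft}).

We include holes. Write $\Gb(d)=(1-d/V)^{3/2}$, so that
\[
\Gb(10)=0.4249,\qquad\Gb(15.46)=0.1877,\qquad\Gb(20)=0.0471,
\]
and note that $\int_y^V\Gb=\frac25(V-y)\Gb(y)$. We show that $Q(\om)\le\om/10$ for $10\le\om<B$. Let $a=\om-\Delta$ be the kinetic energy of the pair.

(i) For $a<10$ neither member of the pair can ionize, so $Q=1$. Thus $U=0$ below $10$, and $U=1$ on $[10,15.46)$.

(ii) For $10\le a<15.46$, a further ionization is possible only if $d$ lies within $a-10$ of an end of $[0,a]$. Since $g$ is concave, this has probability at most $2(a-10)/a$. Therefore
\begin{equation}
Q(\om)\le1+(\om-15.46)/5\le\om/10 .
\label{ii}
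\end{equation}

(iii) For $15.46\le a\le23$, put $\delta(y)=y-10\,U(y)$. By induction, $\delta\ge0$ for $y\le a$. Equation (\ref{Q}) becomes
\[
\om-10\,Q(\om)=-4.54+\int\big[\delta(d)+\delta(a-d)\big]\,p_\om({\rm d}d).
\]
On $[0,a]$ the density of $p_\om$ is at least $g$. By (i), the first term in the integral contributes at least
\[
\int_0^{15.46}d\,g(d)\,{\rm d}d-10\,[\Gb(10)-\Gb(15.46)]=5.732-2.372>3.35 .
\]
Since $g$ decreases, the second term contributes at least
\[
\int_0^{10}w\,g(23-w)\,{\rm d}w=6\,(10/23)^{3/2}>1.71 .
\]
The sum exceeds $4.54$, as required.

Equality holds at $\om=10$, so $W_1=10$. To bound $\Ub$, note that only one loss is possible below $20$, so (\ref{ii}) bounds $U$ on $[15.46,20)$. On $[20,23]$ we use $U(y)\le y/10$. This gives
\begin{align*}
\Ub&\le\Gb(10)+\int_{15.46}^{20}\frac{y-15.46}{5}\,g(y)\,{\rm d}y+\int_{20}^{23}\Big(\frac{y}{10}-1\Big)g(y)\,{\rm d}y\\
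&<0.425+0.060+0.053=0.538 .
\end{align*}
In the other direction, $\Ub\ge\Gb(10)+\Gb(20)>0.47$. By Theorem 1,
\[
9.53\ {\rm eV}<W_*=W_2<10\ {\rm eV},\qquad\av N<26.3 .
\]
Without hole ionization $Q$ can only be smaller, and $W_2=\mu$. Then $W_*=10$ and $U(250)=25$.

\section{Conclusions}

We have obtained the exact maximum of the cascade yield over all energy-loss functions, for an arbitrary valence band and emission rule in an insulator, and for the Fermi-gas model of Ref.~\cite{z01}. In that model the estimate of $20$--$40$ electrons is replaced by proven upper limits of $21.8$ for diamond and $29.7$ for amorphous carbon. Neither can be lowered by more than about one electron. With the gap and ionization by holes, the limit for diamond is $22.7$ under rule 1, and $26.3$ under rule 2 with a $10$ eV edge. Without lattice losses the yield saturates algebraically under the conditions of Theorems 4 and 5, so any quoted duration depends on the fraction of the yield used to define it.

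These results do not predict the actual pair creation energy of diamond more accurately than first-principles simulation does. They give a guarantee that holds however the loss function is revised. Our numbers use a free-electron shape for the valence band, and a calculated density of levels can be inserted directly into (\ref{Q})--(\ref{W}). Phonon emission leaves all upper limits on the yield intact. It will cut off the power laws in time, and we have not calculated this cutoff.

\end{document}
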